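\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TD}{\mathcal T}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\bf The tridiagonal algebras and the $q$-Serre relations\\ for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tridiagonal algebra $\TD$ has two generators and two relations, which depend on five scalars $\beta,\gamma,\gamma^*,\varrho,\varrho^*$. The $q$-Onsager algebra $\mathcal O_q$ is an example. Terwilliger showed that the graded algebra associated with $\mathcal O_q$ is the algebra $U^+_q$ defined by the $q$-Serre relations, and bases for both algebras are known when $q$ is not a root of unity. We obtain two results that hold over every field and for all values of the five scalars. First, the graded algebra associated with $\TD$ is defined by the $q$-Serre relations with $[3]_q$ replaced by $\beta+1$. Second, we give an explicit basis for $\TD$. The basis depends on the least positive integer $\ell$ such that $(t-1)(t^2-\beta t+1)$ divides $t^\ell-1$. If there is no such $\ell$, then Damiani's root vectors give a PBW basis. If $\ell\geq 5$, then the imaginary root vectors do not all commute, and exactly one extra PBW generator is needed in each of the degrees $2\ell,4\ell,6\ell,\ldots$ If $\ell=3$ or $\ell=4$, then $\TD$ has exponential growth. This solves a basis problem of Ito and Terwilliger. It also shows that the Baseilhac--Kolb PBW theorem for $\mathcal O_q$ fails at every root of unity $q$ with $q^4\neq1$.
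\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\F$. The tridiagonal algebra $\TD$ with these parameters \cite[Definition~3.9]{TwoRel} has generators $A,B$ and relations
\begin{align}
[A,\;A^2B-\beta ABA+BA^2-\gamma(AB+BA)-\varrho B]&=0,\label{eq:TD1}\\
[B,\;B^2A-\beta BAB+AB^2-\gamma^*(BA+AB)-\varrho^* A]&=0,\label{eq:TD2}
\end{align}
where $[u,v]=uv-vu$. Every tridiagonal pair satisfies relations of this form \cite[Theorem~10.1]{TD00}. If $\gamma,\gamma^*,\varrho,\varrho^*$ are all zero then the relations are homogeneous, and we denote the algebra by $U$. For $\beta=q^2+q^{-2}$ the relations for $U$ are the $q$-Serre relations, so $U$ is the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. The $q$-Onsager algebra $\mathcal O_q$ is the case
\[
\beta=q^2+q^{-2},\qquad \gamma=\gamma^*=0,\qquad \varrho=\varrho^*=-(q^2-q^{-2})^2 .
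\]

\noindent The algebra $\TD$ is filtered by word length. Write $\overline\TD$ for the associated graded algebra. Terwilliger \cite[Theorem~4.4]{Ter} proved that $\overline{\mathcal O}_q\cong U^+_q$, for any field and any nonzero $q$ with $q^2\neq 1$. Theorems of this type for quantum symmetric pairs can be found in \cite{Kolb,KY}. After a shift of the generators, the star product of Kolb and Yakimov \cite{KY} handles all tridiagonal algebras with $\beta\neq\pm2$.

These theorems transfer a basis from $U^+_q$ to $\mathcal O_q$, but they do not supply one. For transcendental $q$, Damiani \cite{Dam} found a PBW basis for $U^+_q$, and Baseilhac and Kolb \cite{BK} found one for $\mathcal O_q$. Zhu \cite[Theorem~1.1]{Zhu} recently extended the latter to any field and any $q$ that is not a root of unity. Bases consisting of words appear in \cite{shape,ITaug}, again with roots of unity excluded. Baseilhac and Kolb ask in \cite[Section~1]{BK} whether their results persist at roots of unity. Ito and Terwilliger ask in \cite[Problem~3.4]{shape} for a basis of $\TD$ for arbitrary parameters.
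\medskip

\noindent We prove two main results, with no assumption on the field or the parameters. The first is Theorem \ref{thm:gr}, which states that
\[
\overline\TD\cong U .
\]
The new cases are $\beta=\pm2$, which include the algebras attached to tridiagonal pairs of Racah and Bannai/Ito type. The second is an explicit basis for $U$ and $\TD$; see Theorem \ref{thm:basis} and Corollary \ref{cor:basisT}. Let $\ell$ be the least positive integer such that $(t-1)(t^2-\beta t+1)$ divides $t^\ell-1$, with $\ell=\infty$ if there is none. For $\mathcal O_q$ with $q^4\neq 1$, this is the multiplicative order of $q^2$. Our basis shows that the Hilbert series of $\overline\TD$ is as follows:
\begin{equation}\label{eq:Hilb}
\renewcommand{\arraystretch}{2.4}
\begin{array}{c|c}
\ell=\infty & \displaystyle\prod_{n\geq1}\frac{1+t^n}{1-t^n}\\
5\leq\ell<\infty & \displaystyle\prod_{n\geq1}\frac{1+t^n}{(1-t^n)(1-t^{2\ell n})}\\
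\ell=4 & \displaystyle\frac{1}{(1-t)^2(1-t^4)(1-t^2-2t^3)}\\
\ell=3 & \displaystyle\frac{1}{(1-t)^2(1-t^2-2t^3-t^4)}
\end{array}
\end{equation}
In the second row, the extra factors come from commutators of imaginary root vectors, which vanish for generic $q$. For $U$ and $\mathcal O_q$ we show that the extra generators can be chosen central. The root vectors are written in terms of a root of $t^2-\beta t+1$. If this polynomial has no root in $\F$, then Section 12 provides a basis defined over $\F$.

As in \cite{Ter}, our algebras are defined by generators and relations over $\F$. A different way to reach a root of unity is to specialize an integral form of the generic algebra, as in \cite{BeckKac}. That procedure leads to a quotient $D$ of $U$, and this quotient is proper whenever $\ell<\infty$. Our extra generators are $q$-analogs of the central elements that the Kassel--Loday construction \cite{KL} attaches to $\mathfrak{sl}_2\otimes\F[t]$ in positive characteristic. Related central extensions of modular Lie algebras are studied in \cite{Car,EF}.
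\medskip

\noindent The proof is organized as follows. The cases $\ell=3,4$ are settled by the diamond lemma. For $\ell\geq5$ we derive Damiani's relations one degree at a time, and find that the only obstruction in degree $2n$ is a single commutator $c_n$. This gives a spanning set for $U$. In characteristic zero, we show that $c_n\neq0$ when $\ell$ divides $n$ by constructing an extension $\widehat D$ of $D$, and then the coproduct gives linear independence. Positive characteristic follows by specialization. At that point we know that the Hilbert series of $U$ depends only on $\ell$, and a second specialization reduces Theorem \ref{thm:gr} to the case $\beta\neq\pm2$. Apart from textbook material, we rely only on the diamond lemma \cite{Berg} and on Damiani's PBW theorem for transcendental $q$.

\section{Preliminaries}

Write $\N=\{0,1,2,\ldots\}$. All algebras are associative and unital. Let $T$ be the free $\F$-algebra on $x,y$. A word that contains $r$ copies of $x$ and $s$ copies of $y$ has {\it bidegree} $(r,s)$ and {\it degree} $r+s$. For an element $u$ of bidegree $(r,s)$ put $\ve(u)=r-s$. Let $\dagger$ be the antiautomorphism of $T$ that swaps $x,y$.

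Fix $\beta\in\F$, and fix $p$ such that
\[
p+p^{-1}=\beta .
\]
Until Section 12 we assume that $p\in\F$. This is harmless for Theorem \ref{thm:gr} and for (\ref{eq:Hilb}), since these statements are unaffected by field extension. Abbreviate $\kappa=p-p^{-1}$.

\begin{definition}
The {\it period} $\ell$ is the multiplicative order of $t$ in the quotient of $\F[t]$ by $(t-1)(t^2-\beta t+1)$. We allow $\ell=\infty$, in which case $\ell$ divides no positive integer.
\end{definition}

\begin{lemma}\label{lem:period}
The following {\rm (i)--(iii)} hold:
\begin{enumerate}
\item[\rm (i)] $\ell\geq3$; moreover $\ell=3$ if and only if $\beta=-1$, and $\ell=4$ if and only if $\beta=0$;
\item[\rm (ii)] if $p\neq\pm1$ then $\ell$ is the multiplicative order of $p$;
\item[\rm (iii)] if $\ell<\infty$ then $p$ is a root of the cyclotomic polynomial $\Phi_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
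The cubic $(t-1)(t^2-\beta t+1)$ has constant term $-1$. So if it divides $t^4-1$, the quotient is $t+1$. This gives (i). If $p\neq\pm1$ then the cubic has the distinct roots $1,p,p^{-1}$, which gives (ii), and also (iii) in this case. Suppose that $p=\pm1$ and $\ell<\infty$. The cubic has a repeated root, so $\F$ has characteristic $r>0$. If $r=2$ then $\ell=4$ and $\Phi_4(1)=2$. If $r$ is odd then $\ell=r$ for $p=1$ and $\ell=2r$ for $p=-1$, and $\Phi_r(1)=\Phi_{2r}(-1)=r$.
\end{proof}

\noindent Define scalars $u_k$ by $u_0=0$, $u_1=1$ and $u_{k+1}=\beta u_k-u_{k-1}$. Thus $\kappa u_k=p^k-p^{-k}$.

\begin{lemma}\label{lem:u}
Let $n\geq3$. Suppose that $u_k+u_{n-k}=0$ for $1\leq k\leq n-1$, and that $u_{n/2}=0$ if $n$ is even. Then $\ell$ divides $n$.
\end{lemma}
\begin{proof}
We have $u_{n-1}=-1$ and $u_{n-2}=-\beta$, so $u_n=0$. Modulo $t^2-\beta t+1$ we obtain $t^n\equiv u_nt-u_{n-1}=1$. If $\beta\neq2$ then $t-1$ is coprime to this quadratic and we are done. If $\beta=2$ then $u_k=k$. So $n=0$ in $\F$, and $n/2=0$ in $\F$ if $n$ is even. Therefore $\binom n2=0$ in $\F$, and $(t-1)^3$ divides $t^n-1$.
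\end{proof}

\noindent We will use the following {\it specialization principle}. Let $\Lambda$ be an integral domain with fraction field $\K$, and let $\Lambda\to\F$ be a ring homomorphism. Then the rank over $\F$ of the image of a matrix over $\Lambda$ is at most the rank of that matrix over $\K$.

\section{The algebra $U$}

\begin{definition}
Let $U$ be the quotient of $T$ by the ideal generated by
\begin{align*}
S_x&=x^3y-(\beta+1)x^2yx+(\beta+1)xyx^2-yx^3,\\
S_y&=y^3x-(\beta+1)y^2xy+(\beta+1)yxy^2-xy^3 .
\end{align*}
Let $U_m$ be its component of degree $m$.
\end{definition}

\noindent An element of $T$ and its image in a quotient of $T$ will have the same name.

\begin{definition}\label{def:root}
Define the {\it root vectors} $a_i,b_i$ $(i\in\N)$ and $h_k$ $(k\geq1)$ in $T$ by
\begin{gather*}
a_0=x,\qquad b_0=y,\qquad h_1=p\,yx-xy,\\
a_{i+1}=[h_1,a_i],\qquad b_{i+1}=[b_i,h_1],\qquad h_k=p\,b_{k-1}x-x\,b_{k-1}.
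\end{gather*}
Their bidegrees are $(i+1,i)$, $(i,i+1)$ and $(k,k)$. An {\it ordered monomial} is a product of root vectors, possibly empty, that is nondecreasing with respect to
\[
a_0<a_1<a_2<\cdots<h_1<h_2<h_3<\cdots<b_2<b_1<b_0 .
\]
For $n\geq2$ define
\[
c_n=[h_1,h_{n-1}].
\]
A {\it $c$-monomial} is a product $c_{n_1}c_{n_2}\cdots c_{n_r}$ $(r\in\N)$ such that $n_1\leq\cdots\leq n_r$ and each $n_i$ is divisible by $\ell$. For $\ell=\infty$ the only $c$-monomial is $1$. Finally, put
\[
\Omega=x^2y^2-xyxy+xy^2x+yx^2y-yxyx+y^2x^2 .
\]
\end{definition}

\begin{theorem}\label{thm:basis}
The $\F$-vector space $U$ has the following basis.
\begin{enumerate}
\item[\rm (i)] For $\ell=3$: the words $y^jwx^k$, where $j,k\in\N$ and $w$ is a product (possibly empty) of factors from $\{xy,\,x^2y,\,xy^2,\,x^2y^2\}$.
\item[\rm (ii)] For $\ell=4$: the elements $\Omega^iy^jwx^k$, where $i,j,k\in\N$ and $w$ is a product (possibly empty) of factors from $\{xy,\,x^2y,\,xy^2\}$.
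\item[\rm (iii)] For $5\leq\ell\leq\infty$: the products $uv$, where $u$ is a $c$-monomial and $v$ is an ordered monomial.
\end{enumerate}
Consequently $\sum_m(\dim U_m)t^m$ is given by {\rm (\ref{eq:Hilb})}.
\end{theorem}

\noindent Parts (i), (ii) are proved in Section 5, and part (iii) in Section 9. We take the following case of (iii) from the literature.

\begin{proposition}\label{prop:Dam}
{\rm (Damiani \cite[Section~5, Theorem~2]{Dam}.)} Let $\F=\mathbb C(q)$ with $q$ an indeterminate, and let $p=q^{-2}$. Then the ordered monomials form a basis for $U$.
\end{proposition}

\noindent Damiani's root vectors are obtained from ours by dividing by powers of $q+q^{-1}$; see also \cite[Sections~3,~4]{Zhu}. We omit these denominators in order to include $\beta=-2$.
\medskip

\noindent Next we recall the coproduct \cite[Sections~1.2,~1.4]{Lus}. For bigraded quotients $E,E'$ of $T$, give $E\otimes E'$ the product
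\[
(u\otimes v)(u'\otimes v')=p^{\ve(v)\ve(u')}\,uu'\otimes vv' .
\]
Call $u$ {\it primitive} if $\Delta(u)=u\otimes1+1\otimes u$, where $\Delta:T\to T\otimes T$ is the algebra homomorphism for which $x,y$ have this property. The map $\Delta$ is coassociative. If $u$ is homogeneous of positive degree, then $\Delta(u)-u\otimes1-1\otimes u$ is a sum of terms in which both factors have smaller degree than $u$. We say that $E$ {\it admits $\Delta$} if $\Delta$ induces a map $E\to E\otimes E$. The elements $S_x,S_y$ are primitive; this standard identity has coefficients in $\Z[p,p^{-1}]$ and so holds for all $\F$ and $p$. Therefore $U$ admits $\Delta$.

\section{The tridiagonal algebra}

Fix $\gamma,\gamma^*,\varrho,\varrho^*\in\F$, and let $\TD$ be the algebra defined by (\ref{eq:TD1}), (\ref{eq:TD2}). Let $\TD_m$ be the span of the words in $A,B$ of length at most $m$, and put $\TD_{-1}=0$. The associated graded algebra is $\overline\TD=\bigoplus_{m\in\N}\TD_m/\TD_{m-1}$. Let $P_x,P_y\in T$ be the left-hand sides of (\ref{eq:TD1}), (\ref{eq:TD2}) with $A,B$ replaced by $x,y$. Their components of degree four are $S_x,S_y$. So there is a surjective homomorphism of graded algebras
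\[
\psi:U\to\overline\TD,\qquad x\mapsto A+\TD_0,\qquad y\mapsto B+\TD_0 .
\]

\begin{theorem}\label{thm:gr}
For every field $\F$ and all $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\F$, the map $\psi$ is an isomorphism.
\end{theorem}

\noindent The proof is given in Section 10. We record a consequence, which follows the pattern of \cite[Proposition~4.6]{Ter}.

\begin{corollary}\label{cor:basisT}
Replace $x,y$ by $A,B$ in the basis of Theorem \ref{thm:basis}. The resulting elements form a basis for $\TD$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:gr}, the basis elements of degree $m$ give a basis for a complement of $\TD_{m-1}$ in $\TD_m$.
\end{proof}

\noindent We will need to express Theorem \ref{thm:gr} in terms of ranks of finite matrices. Let $T_{\leq m}$ be the span of the words of length at most $m$. Let $I_m$ be the span of the elements $wP_xw'$ and $wP_yw'$, where $w,w'$ are words whose lengths sum to at most $m-4$. Define
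\[
d_m=\dim (T_{\leq m}/I_m),\qquad\quad e_m=\dim U_0+\cdots+\dim U_m .
\]

\begin{lemma}\label{lem:de}
We have $d_m\leq e_m$ for $m\in\N$. Equality holds for all $m$ if and only if $\psi$ is an isomorphism.
\end{lemma}
\begin{proof}
Taking the component of degree $m$ maps $I_m$ onto the degree $m$ part of the ideal $(S_x,S_y)$. The kernel is $I_m\cap T_{\leq m-1}$, which contains $I_{m-1}$. So $d_m\leq d_{m-1}+\dim U_m$, with equality if and only if $I_m\cap T_{\leq m-1}=I_{m-1}$. Hence $\dim\TD_m\leq d_m\leq e_m$. If $\psi$ is an isomorphism then $\dim\TD_m=e_m$, so $d_m=e_m$. Conversely, suppose that $d_m=e_m$ for all $m$. Then $I_k\cap T_{\leq m}=I_m$ for all $k\geq m$. The kernel of $T\to\TD$ is $\bigcup_kI_k$, so $\dim\TD_m=e_m$ for all $m$ and $\psi$ is injective.
\end{proof}

\section{The cases $\ell=3$ and $\ell=4$}

In this section we compare words first by length and then lexicographically, with $x>y$. We apply the diamond lemma \cite[Theorem~1.2]{Berg}. Each word is uniquely of the form $y^jwx^k$, where $w$ is a product of factors $x^ry^s$ with $r,s\geq1$. Therefore the words in Theorem \ref{thm:basis}(i) are those that avoid $x^3y$ and $xy^3$. The words $y^jwx^k$ in Theorem \ref{thm:basis}(ii) are those that also avoid $x^2y^2$.

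\begin{proof}[Proof of Theorem \ref{thm:basis}(i)]
Here $\beta=-1$, and the reduction rules are $x^3y\to yx^3$ and $xy^3\to y^3x$. The only ambiguity is $x^3y^3$, and both ways of reducing it lead to $y^3x^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}(ii)]
Here $\beta=0$. Expanding in $T$ we find
\begin{equation}\label{eq:Omega}
[x,\Omega]=S_xy+yS_x,\qquad\quad [y,\Omega]=S_yx+xS_y .
\end{equation}
So $\Omega$ is central in $U$. Let $\omega$ be an indeterminate and put $R=\Omega-\omega$. Then $U$ is the $\F[\omega]$-algebra with generators $x,y$ and relations $S_x=R=-S_y=0$. These relations are monic with leading words $x^3y$, $x^2y^2$, $xy^3$. The ambiguities are $x^3y^2$, $x^2y^3$, $x^3y^3$. By (\ref{eq:Omega}),
\begin{gather*}
S_xy-xR=-yS_x-Rx,\qquad\quad Ry+xS_y=yR-S_yx,\\
S_xy^2+x^2S_y=-(yS_x+Rx)y+x(yR-S_yx).
\end{gather*}
In each equation, every term on the right is a multiple of a relation, with leading word smaller than the corresponding ambiguity. So the ambiguities are resolvable relative to the order, and the irreducible words form an $\F[\omega]$-basis for $U$.
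\end{proof}

\section{Some calculations with root vectors}

In this section we assume $5\leq\ell\leq\infty$. In particular $\beta\neq0$.

For $i,j\in\N$ define $h_{i,j}=p\,b_ja_i-a_ib_j$, so that $h_k=h_{0,k-1}$. The map $\dagger$ fixes $h_1$, swaps $a_i,b_i$, and sends $h_{i,j}\mapsto h_{j,i}$. Let $\xi,\eta$ be commuting indeterminates, and let $\mu:\F[\xi,\eta]\to T$ be the linear map that sends $\xi^i\eta^j\mapsto a_ia_j$.

\begin{definition}
The {\it Damiani relations} are the following, where $i,j\in\N$ and $k,m\geq1$, and $f\in\F[\xi,\eta]$ is homogeneous and symmetric:
\begin{align}
h_{i,j}&=h_{i+j+1},\tag{R1}\\
[h_k,h_m]&=0,\tag{R2}\\
[h_{k+1},a_j]&=p\,h_ka_{j+1}-p^{-1}a_{j+1}h_k,\tag{R3}\\
[b_j,h_{k+1}]&=p\,b_{j+1}h_k-p^{-1}h_kb_{j+1},\tag{R3$'$}\\
\mu\bigl((\xi-p\eta)f\bigr)&=0,\tag{R4}\\
\mu\bigl((\xi-p\eta)f\bigr)^\dagger&=0.\tag{R4$'$}
\end{align}
\end{definition}

\noindent These are a form of the relations found in \cite{Dam} for transcendental $q$. Each is homogeneous. The relations (R3), (R3$'$) have odd degree, and the others have even degree. We are going to determine the extent to which they hold in $U$.

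\begin{lemma}
Put $G_i=a_{i+1}a_i-p\,a_ia_{i+1}$. In $T$, for $i,j\in\N$ and $g\in\F[\xi,\eta]$,
\begin{align}
G_0&=-pS_x,\label{eq:G0}\\
[h_1,\mu(g)]&=\mu\bigl((\xi+\eta)g\bigr),\label{eq:h1mu}\\
[h_1,h_{i,j}]&=h_{i+1,j}-h_{i,j+1},\label{eq:h1h}\\
p\,b_jG_i-p^{-1}G_ib_j&=[h_{i+1,j},a_i]-p\,h_{i,j}a_{i+1}+p^{-1}a_{i+1}h_{i,j}.\label{eq:bG}
\end{align}
\end{lemma}
\begin{proof}
For (\ref{eq:h1mu}), (\ref{eq:h1h}) use the Leibniz rule. For (\ref{eq:G0}), (\ref{eq:bG}) expand both sides.
\end{proof}

\noindent For the next three lemmas, fix $n\geq2$ and a quotient algebra $E$ of $U$ in which the Damiani relations of degree less than $2n$ hold. All calculations take place in $E$. The composition of $\dagger$ with $T\to E$ makes the opposite algebra $E^{\rm op}$ a quotient of $U$. This quotient satisfies the same hypothesis, because $h_k^\dagger=h_k$ in $E$ for $k<n$. Thus anything we prove about $E$ remains true after applying $\dagger$.

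By (R3), (R3$'$) with $k=1$, for $0\leq j\leq n-3$ we have
\begin{equation}\label{eq:h2}
[h_2,a_j]=p\,a_{j+2}+\kappa\,a_{j+1}h_1,\qquad
[h_2,b_j]=-p^{-1}b_{j+2}-\kappa\,b_{j+1}h_1 .
\end{equation}

\begin{lemma}\label{lem:step1}
The relations {\rm (R4), (R4$'$)} of degree $2n$ hold in $E$.
\end{lemma}
\begin{proof}
It suffices to treat (R4), with $f$ of degree $n-2$. For $n=2$ use (\ref{eq:G0}). For $n\geq3$ write $f=(\xi+\eta)f_1+\xi\eta f_2$ with $f_1,f_2$ homogeneous and symmetric. The contribution of $f_1$ vanishes by (\ref{eq:h1mu}). Put $g=(\xi-p\eta)f_2$, which is homogeneous of degree $n-3$. By (\ref{eq:h2}) and $h_1a_j=a_jh_1+a_{j+1}$,
\[
[h_2,\mu(g)]=p\,\mu\bigl((\xi+\eta)^2g\bigr)-\beta\,\mu(\xi\eta g)+\kappa\,\mu\bigl((\xi+\eta)g\bigr)h_1 .
\]
We have $\mu(g)=0$, so by (\ref{eq:h1mu}) this reduces to $\beta\,\mu(\xi\eta g)=0$. Since $\beta\neq0$, the contribution of $f_2$ vanishes as well.
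\end{proof}

\begin{lemma}\label{lem:step2}
The following {\rm (i)--(iii)} hold in $E$:
\begin{enumerate}
\item[\rm (i)] $h_{i,n-1-i}=h_n+ic_n$ for $0\leq i\leq n-1$;
\item[\rm (ii)] $[h_k,h_{n-k}]=u_kc_n$ for $1\leq k\leq n-1$;
\item[\rm (iii)] $c_n=0$ unless $\ell$ divides $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $i+j=n-2$ we have $h_{i,j}=h_{n-1}$, so $h_{i+1,j}-h_{i,j+1}=c_n$ by (\ref{eq:h1h}).

\noindent (ii) The case $k=1$ is the definition of $c_n$. For $k=2$, pick $i,j$ with $i+j=n-3$. By (\ref{eq:h2}),
\[
[h_2,h_{i,j}]=p\,h_{i+2,j}-\kappa\,h_{i+1,j+1}-p^{-1}h_{i,j+2}+\kappa\,(h_{i+1,j}-h_{i,j+1})h_1 .
\]
The last term is zero by (R1), and the others sum to $(p+p^{-1})c_n=u_2c_n$ by (i).

Now let $2\leq k\leq n-2$ and $i+j=n-k-2$. Write (R3), (R3$'$) as
\begin{align*}
h_{r+1}a_s-p\,h_ra_{s+1}&=a_sh_{r+1}-p^{-1}a_{s+1}h_r,\\
h_{r+1}b_s-p^{-1}h_rb_{s+1}&=b_sh_{r+1}-p\,b_{s+1}h_r .
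\end{align*}
Suppose that $X_{r,s}=a_rb_s$ for all $r,s$, or that $X_{r,s}=b_sa_r$ for all $r,s$. Then
\begin{multline*}
h_{k+1}X_{i,j}-h_k\bigl(pX_{i+1,j}+p^{-1}X_{i,j+1}\bigr)+h_{k-1}X_{i+1,j+1}\\
=X_{i,j}h_{k+1}-\bigl(p^{-1}X_{i+1,j}+pX_{i,j+1}\bigr)h_k+X_{i+1,j+1}h_{k-1}.
\end{multline*}
To see this, move the $h$'s past the first factor of $X$ and then past the second, using the two displayed relations with $r=k$ and $r=k-1$. Only relations of degree less than $2n$ are involved. By linearity the equation holds for $X_{r,s}=h_{r,s}$. By (R1) it then becomes
\[
[h_{k+1},h_{n-k-1}]-\beta\,[h_k,h_{n-k}]+[h_{k-1},h_{n-k+1}]=0 ,
\]
and (ii) follows by induction on $k$.

\noindent (iii) Suppose that $c_n\neq0$. Then $n\geq3$. By (ii) we have $u_k+u_{n-k}=0$ for $1\leq k\leq n-1$, and $u_{n/2}=0$ if $n$ is even. Apply Lemma \ref{lem:u}.
\end{proof}

\begin{lemma}\label{lem:step3}
The element $c_n$ is central in $E$, and the relations {\rm (R3), (R3$'$)} of degree $2n+1$ hold in $E$.
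\end{lemma}
\begin{proof}
For $0\leq j\leq n-2$ put
\[
Q_j=[h_{n-j},a_j]-p\,h_{n-j-1}a_{j+1}+p^{-1}a_{j+1}h_{n-j-1}.
\]
We show that $[c_n,x]$ and all the $Q_j$ are zero. For $1\leq j\leq n-2$, relation (R3) gives
\[
[h_{n-j},a_{j-1}]-p\,h_{n-j-1}a_j+p^{-1}a_jh_{n-j-1}=0 .
\]
Take the commutator of $h_1$ with this equation, noting that $h_1$ commutes with $h_k$ for $k\leq n-2$. We obtain
\[
Q_1+[c_n,x]=0\quad(n\geq3),\qquad\quad Q_j=0\quad(2\leq j\leq n-2).
\]
Next use (\ref{eq:bG}) with $(i,j)=(0,n-2)$. Since $G_0=0$ and $h_{1,n-2}=h_n+c_n$, we obtain
\[
Q_0+[c_n,x]=0 .
\]
It remains to show that $[c_n,x]=0$. For $n\leq3$ we have $c_n=0$ by Lemma \ref{lem:step2}(iii). For $n\geq4$ we have $G_1=\mu((\xi-p\eta)\xi\eta)=0$, by the hypothesis on $E$ or by Lemma \ref{lem:step1}. Now (\ref{eq:bG}) with $(i,j)=(1,n-4)$ gives $Q_1=0$, and hence $[c_n,x]=0$.

Finally apply $\dagger$. In $E$ we have $c_n^\dagger=-c_n$, so $[c_n,y]=0$ and $c_n$ is central. We also get (R3$'$), with $h_n$ replaced by $h_n^\dagger=h_n+(n-1)c_n$. This replacement has no effect, because $h_n$ occurs only inside a commutator.
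\end{proof}

\begin{definition}
For $n\geq2$ let $U^{(n)}$ be the quotient of $U$ by the ideal generated by $\{c_m\}_{2\leq m<n}$. Thus $U^{(2)}=U$.
\end{definition}

\begin{proposition}\label{prop:induct}
For $n\geq2$, the Damiani relations of degree less than $2n$ hold in $U^{(n)}$. The element $c_n$ is central in $U^{(n)}$, and it is zero in $U^{(n)}$ unless $\ell$ divides $n$.
\end{proposition}
\begin{proof}
The only Damiani relation of degree less than four is the identity $h_{0,0}=h_1$. Now use induction on $n$, applying Lemmas \ref{lem:step1}--\ref{lem:step3} to $E=U^{(n)}$.
\end{proof}

\section{The algebra $D$}

The Damiani relations make sense over any commutative ring in which $p$ is invertible.

\begin{lemma}\label{lem:straight}
Let $E$ be an algebra over such a ring. Suppose that $E$ is generated by $x,y$ and satisfies the Damiani relations. Then the ordered monomials span $E$.
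\end{lemma}
\begin{proof}
Let $\mathcal A,\mathcal H,\mathcal B$ be the subalgebras generated by the $a_i$, the $h_k$, the $b_j$ respectively. By (R4),
\begin{equation}\label{eq:aa}
a_{j+1}a_j=p\,a_ja_{j+1},\qquad
a_ia_j=p\,a_ja_i-a_{j+1}a_{i-1}+p\,a_{i-1}a_{j+1}\quad(i\geq j+2).
\end{equation}
In each term on the right the first index has decreased. So the ordered monomials in the $a_i$ span $\mathcal A$. The analogous statement holds for $\mathcal B$ by (R4$'$), and for $\mathcal H$ by (R2). By (R3) and induction on $k$ we have $h_ka_j\in\sum_ia_i\mathcal H$, so $\mathcal H\mathcal A\subseteq\mathcal A\mathcal H$. Similarly $\mathcal B\mathcal H\subseteq\mathcal H\mathcal B$. By (R1) we have $p\,ya_i=a_iy+h_{i+1}$, so $y\mathcal A\subseteq\mathcal Ay+\mathcal A\mathcal H$. Therefore $\mathcal A\mathcal H\mathcal B$ is closed under left multiplication by $x$ and $y$. It contains $1$, so it equals $E$.
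\end{proof}

\noindent Consider the generic algebra $U$ of Proposition \ref{prop:Dam}. Its period is infinite, so by Proposition \ref{prop:induct} it satisfies the Damiani relations. Let $L$ be its $\Z[q^2,q^{-2}]$-subalgebra generated by $x,y$. By Lemma \ref{lem:straight} and Proposition \ref{prop:Dam}, the $\Z[q^2,q^{-2}]$-module $L$ is free on the ordered monomials. Moreover $\Delta(L)\subseteq L\otimes L$. We now return to arbitrary $\F$ and $p$.

\begin{definition}
Let $D=L\otimes_{\Z[q^2,q^{-2}]}\F$, where $q^{-2}$ acts on $\F$ as $p$. Let $\pi:U\to D$ be the surjective algebra homomorphism that sends $x\mapsto x$ and $y\mapsto y$.
\end{definition}

\begin{proposition}\label{prop:D}
The algebra $D$ admits $\Delta$, satisfies the Damiani relations, and has the ordered monomials as a basis. If $\ell\geq5$ then the ideal $\ker\pi$ is generated by $\{c_n\}_{n\geq2}$. In this case $U^{(n)}\to D$ is bijective in degrees less than $2n$.
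\end{proposition}
\begin{proof}
The first sentence is inherited from $L$. Let $\ell\geq5$. By Proposition \ref{prop:induct} and Lemma \ref{lem:straight}, the ordered monomials span the quotient of $U$ by all the $c_n$. This quotient maps onto $D$, so it is equal to $D$. The last assertion holds because $c_m$ has degree $2m$.
\end{proof}

\begin{lemma}\label{lem:prim}
Let $\ell\geq5$ and $n\geq2$. Then $U^{(n)}$ admits $\Delta$, and $c_n$ is primitive in $U^{(n)}$.
\end{lemma}
\begin{proof}
Suppose that $U^{(n)}$ admits $\Delta$, as it does for $n=2$. The element $\Delta(c_n)-c_n\otimes1-1\otimes c_n$ maps to zero in $D\otimes D$, and it involves only tensor factors of degree less than $2n$. By Proposition \ref{prop:D} it is zero. So $c_n$ is primitive, and therefore $U^{(n+1)}$ admits $\Delta$.
\end{proof}

\section{The algebra $\widehat D$}

In this section we assume that $\F$ has characteristic zero and $5\leq\ell<\infty$. Thus $p$ is a primitive $\ell$th root of unity and $\kappa\neq0$. Fix a positive multiple $n$ of $\ell$. Since $p^n=1$,
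\begin{equation}\label{eq:uanti}
u_{n-k}=-u_k\qquad(0\leq k\leq n).
\end{equation}
We will show that $c_n\neq0$ in $U^{(n)}$.

Following Beck \cite{Beck}, define mutually commuting elements $H_k\in D$ by
\[
\Psi=1+\kappa\sum_{k\geq1}h_kt^k=\exp\Bigl(\kappa\sum_{k\geq1}H_kt^k\Bigr).
\]
Then $h_k$ is the sum of $H_k$ and a combination of products of two or more of $H_1,\ldots,H_{k-1}$. So the ordered monomials remain a basis for $D$ when each $h_k$ is replaced by $H_k$.

\begin{lemma}\label{lem:H}
In $D$ we have $[H_k,a_j]=k^{-1}u_k\,a_{j+k}$ and $[b_j,H_k]=k^{-1}u_k\,b_{j+k}$.
\end{lemma}
\begin{proof}
By (R3) and Definition \ref{def:root}, $\Psi(a_j-pt\,a_{j+1})=(a_j-p^{-1}t\,a_{j+1})\Psi$. Let $s$ be the shift $a_j\mapsto a_{j+1}$ on the span of the $a_j$. On power series with coefficients in this span, conjugation by $\Psi$ acts as $(1-p^{-1}ts)/(1-pts)$. Taking logarithms gives the first equation. The second follows in the same way from (R3$'$).
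\end{proof}

\noindent Now consider the free algebra on the letters
\[
c<a_0<a_1<\cdots<H_1<H_2<\cdots<b_1<b_0 ,
\]
where $c$ has bidegree $(n,n)$ and the other letters keep their bidegrees. In this algebra, let $h_k$ stand for the above polynomial in $H_1,\ldots,H_k$, written with nondecreasing words.

\begin{definition}\label{def:Dhat}
Let $\widehat D$ be the quotient of this free algebra by the following reduction rules, in which $\delta$ is the Kronecker delta:
\begin{align*}
H_ka_i&\to a_iH_k+k^{-1}u_k\,a_{i+k},\\
b_jH_k&\to H_kb_j+k^{-1}u_k\,b_{j+k},\\
H_kH_m&\to H_mH_k+\delta_{k+m,n}\,u_k\,c\qquad(k>m),\\
b_ja_i&\to p^{-1}\bigl(a_ib_j+h_{i+j+1}+\delta_{i+j+1,n}\,i\,c\bigr),\\
cg&\to0,\qquad gc\to0\qquad(g\text{ any letter}).
\end{align*}
We also include the rules for $a_ia_j$ $(i>j)$ given by (\ref{eq:aa}), and the rules for $b_jb_i$ $(i>j)$ obtained from these by applying $\dagger$.
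\end{definition}

\begin{lemma}\label{lem:Dhat}
We have $c\neq0$ in $\widehat D$.
\end{lemma}
\begin{proof}
Compare words of equal bidegree lexicographically. This partial order is compatible with multiplication, and there are finitely many words of each bidegree. Each rule replaces a word by a combination of smaller words. The word $c$ is irreducible, so by the diamond lemma it suffices to resolve the ambiguities. Each ambiguity is a word of three letters.

Suppose for a moment that we delete $c$ throughout. The remaining rules hold in $D$, and their irreducible words form a basis for $D$. So their ambiguities are resolvable.

Now restore $c$. Every word of length at least two that contains $c$ reduces to zero. So the ambiguities that contain $c$ are resolvable. Next take an ambiguity without $c$ whose bidegree is not $(n,n)$, and carry out the reductions that resolve it in the absence of $c$. A rule of bidegree $(n,n)$ can only be applied to a proper subword. Hence each new term contains $c$ and another letter, and reduces to zero.

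The ambiguities of bidegree $(n,n)$ have equally many $a$'s and $b$'s. So they have the form $H_kH_mH_r$ or $b_jH_ka_i$. In the first case no two indices sum to $n$, and the letters simply commute. In the second case put $m=i+j+1=n-k$ and $\lambda=k^{-1}u_k$. Reducing $p\,(b_jH_k)a_i$ and $p\,b_j(H_ka_i)$ we reach, respectively,
\begin{align*}
&a_iH_kb_j+\lambda\bigl(a_{i+k}b_j+a_ib_{j+k}+h_n\bigr)+H_kh_m+\lambda\,i\,c,\\
&a_iH_kb_j+\lambda\bigl(a_{i+k}b_j+a_ib_{j+k}+h_n\bigr)+h_mH_k+\lambda(i+k)\,c .
\end{align*}
The difference is $[H_k,h_m]-u_kc$. The words of length at least two in $h_m$ contribute zero after reduction, as in the first case. By (\ref{eq:uanti}), the element $[H_k,H_m]$ reduces to $u_kc$ in each of the cases $k>m$, $k<m$, $k=m$. So the difference reduces to zero.
\end{proof}

\begin{proposition}\label{prop:nonzero}
We have $c_n\neq0$ in $U^{(n)}$.
\end{proposition}
\begin{proof}
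Consider the homomorphism $T\to\widehat D$ that sends $x\mapsto a_0$ and $y\mapsto b_0$. By Definition \ref{def:Dhat}, it sends each root vector to the element with the same name. It sends $S_x,S_y$ to zero, by (\ref{eq:G0}) and its image under $\dagger$. It sends $c_m\mapsto0$ for $m<n$, and $c_n\mapsto u_1c=c$. So it factors through $U^{(n)}$, and Lemma \ref{lem:Dhat} applies.
\end{proof}

\section{The algebra $U$, revisited}

\begin{lemma}\label{lem:regular}
Assume that $\F$ has characteristic zero, $5\leq\ell<\infty$, and $\ell$ divides $n$. Then multiplication by $c_n$ is injective on $U^{(n)}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:nonzero}, there is a linear functional $\phi$ on $U^{(n)}$ that vanishes outside bidegree $(n,n)$ and has $\phi(c_n)=1$. The map $\partial=(\phi\otimes{\rm id})\Delta$ lowers degree by $2n$. By Lemma \ref{lem:prim} and $\ve(c_n)=0$ we have $\partial(c_nu)=u+c_n\partial(u)$ for $u\in U^{(n)}$. Hence
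\[
\partial^k(c_nu)=k\,\partial^{k-1}(u)+c_n\partial^k(u)\qquad(k\geq1).
\]
Given $u\neq0$, choose $k$ minimal such that $\partial^k(u)=0$. The right-hand side is then nonzero, so $c_nu\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}(iii)]
Let $M$ be a family of homogeneous elements of $T$ that spans $U^{(n+1)}$. If $\ell$ does not divide $n$, then $U^{(n)}=U^{(n+1)}$ by Proposition \ref{prop:induct}. If $\ell$ divides $n$, then by the same proposition the kernel of $U^{(n)}\to U^{(n+1)}$ is $c_nU^{(n)}$. By induction on the degree, the elements $c_n^kv$ $(k\in\N,\ v\in M)$ then span $U^{(n)}$. They form a basis if $M$ is a basis for $U^{(n+1)}$ and multiplication by $c_n$ is injective on $U^{(n)}$. These remarks remain valid when all degrees are bounded by a fixed $m$.

Choose $n$ with $2n>m$. By Proposition \ref{prop:D}, the ordered monomials form a basis for $U^{(n)}$ in degrees at most $m$. Descending from $U^{(n)}$ to $U^{(2)}=U$, we find that the proposed basis spans $U$. It is a basis if $\ell=\infty$. By Lemma \ref{lem:regular}, it is also a basis if $\F$ has characteristic zero.

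Finally let $\F$ have positive characteristic, with $\ell<\infty$. Let $\zeta\in\mathbb C$ be a primitive $\ell$th root of unity. By Lemma \ref{lem:period}(iii) there is a ring homomorphism $\Z[\zeta]\to\F$ that sends $\zeta\mapsto p$. The space $U_m$ is the cokernel of a matrix whose entries are integer polynomials in $\beta$. By the specialization principle, $\dim U_m$ is at least the corresponding dimension over $\mathbb Q(\zeta)$ for the parameter $\zeta+\zeta^{-1}$. That parameter has period $\ell$, so the latter dimension is the number of proposed basis elements of degree $m$. Our spanning set is therefore a basis.
\end{proof}

\noindent To obtain (\ref{eq:Hilb}), count the basis elements by degree. For the ordered monomials, note that there are two root vectors of each odd degree and one of each positive even degree, and that $\prod_{n\geq1}(1-t^{2n-1})^{-1}=\prod_{n\geq1}(1+t^n)$.

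\section{The tridiagonal algebra, revisited}

We begin with the case $\beta\neq\pm2$ of Theorem \ref{thm:gr}. The construction is a special case of the star product in \cite[Theorem~D]{KY}. We include the short proof because it is needed again in Section 11.

For $g\in\{x,y\}$ let $g^*$ be the functional on $U$ that gives the coefficient of $g$ in the component of degree one. Define
\[
\partial_g=(g^*\otimes{\rm id})\Delta,\qquad\quad\partial'_g=({\rm id}\otimes g^*)\Delta .
\]
Given $\lambda_x,\lambda_y\in\F$, define linear maps $L_g,R_g$ on $U$ by
\[
L_g(u)=gu+\lambda_g\partial_g(u),\qquad\quad R_g(u)=ug+\lambda_g\partial'_g(u).
\]

\begin{lemma}\label{lem:LR}
We have $L_gR_f=R_fL_g$ for $f,g\in\{x,y\}$.
\end{lemma}
\begin{proof}
The maps $\partial_g,\partial'_f$ commute by coassociativity. For $u$ homogeneous in bidegree,
\[
\partial_g(uf)-\partial_g(u)f\;=\;\delta_{f,g}\,p^{\ve(g)\ve(u)}u\;=\;\partial'_f(gu)-g\,\partial'_f(u).
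\]
Now expand $L_gR_f(u)$ and $R_fL_g(u)$.
\end{proof}

\begin{proposition}\label{prop:generic}
Theorem \ref{thm:gr} holds for $\beta\neq\pm2$.
\end{proposition}
\begin{proof}
The elements $A-\gamma/(2-\beta)$ and $B-\gamma^*/(2-\beta)$ give the same filtration. In terms of them the defining relations are again tridiagonal, with $\gamma=\gamma^*=0$. So assume $\gamma=\gamma^*=0$. The scalar $\theta=(1+p)(1-p^{-2})$ is nonzero. Take $\lambda_x=\varrho/\theta$ and $\lambda_y=\varrho^*/\theta$. Using $\partial_x(xu)=u+p\,x\partial_x(u)$ and $\partial_x(yu)=p^{-1}y\partial_x(u)$, we find
\begin{align*}
L_x^3L_y(1)&=x^3y+\lambda_x(2+p)xy,\\
L_x^2L_yL_x(1)&=x^2yx+\lambda_x\bigl(yx+(1+p^{-1})xy\bigr),\\
L_xL_yL_x^2(1)&=xyx^2+\lambda_x\bigl(xy+(1+p^{-1})yx\bigr),\\
L_yL_x^3(1)&=yx^3+\lambda_x(2+p)yx .
\end{align*}
So the operator $S_x(L_x,L_y)$ sends $1\mapsto\lambda_x\theta[x,y]=\varrho[x,y]$, and hence $P_x(L_x,L_y)$ sends $1\mapsto0$. The latter operator commutes with $R_x,R_y$, and $1$ generates $U$ under $R_x,R_y$. Therefore $P_x(L_x,L_y)=0$. Interchanging $x,y$ we obtain $P_y(L_x,L_y)=0$.

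Thus $U$ is a $\TD$-module on which $A,B$ act as $L_x,L_y$. A word in $A,B$ sends $1$ to the corresponding word in $x,y$, plus terms of lower degree. So $\TD_m\cdot1=U_0+\cdots+U_m$, and $\dim\TD_m\geq e_m$. It follows that $\psi$ is an isomorphism, and that the map $\TD\to U$, $v\mapsto v\cdot1$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gr}]
Let $\zeta$ be a complex primitive $\ell$th root of unity if $\ell<\infty$, and an indeterminate if $\ell=\infty$. Let $\Lambda$ be the polynomial ring in four indeterminates over $\Z[\zeta,\zeta^{-1}]$, and let $\K$ be its fraction field. By Lemma \ref{lem:period}(iii), there is a ring homomorphism $\Lambda\to\F$ that sends $\zeta\mapsto p$ and sends the four indeterminates to $\gamma,\gamma^*,\varrho,\varrho^*$.

Consider the tridiagonal algebra over $\K$ whose parameters are $\zeta+\zeta^{-1}$ and the four indeterminates. Write $d'_m,e'_m$ for its numbers $d_m,e_m$. The scalar $\zeta+\zeta^{-1}$ is not $\pm2$, so $d'_m=e'_m$ by Proposition \ref{prop:generic} and Lemma \ref{lem:de}. Its period is $\ell$, so $e'_m=e_m$ by Theorem \ref{thm:basis}. The specialization principle, applied to the spanning set of $I_m$, gives $d_m\geq d'_m$. Hence $d_m\geq e_m$ for all $m$, and $\psi$ is an isomorphism by Lemma \ref{lem:de}.
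\end{proof}

\noindent We now apply our results to PBW bases built from root vectors alone. By a {\it lift} of a root vector $v$ of degree $m$, we mean an element of $\TD_m$ whose class in $\TD_m/\TD_{m-1}$ is a nonzero multiple of $\psi(v)$.

\begin{corollary}\label{cor:BK}
Choose a lift of each root vector. The ordered monomials in these lifts are linearly independent, and they span $\TD$ if and only if $\ell=\infty$. If $5\leq\ell<\infty$, then the lifts of $h_1$ and $h_{\ell-1}$ do not commute.
\end{corollary}
\begin{proof}
The ordered monomials are linearly independent in $U$ by Proposition \ref{prop:D}. By Theorem \ref{thm:gr} the lifted monomials are linearly independent, and they span $\TD$ if and only if the ordered monomials span $U$. Now compare the rows of (\ref{eq:Hilb}). For $\ell=3$ we have $\dim U_6=41$ instead of $40$. For $\ell=4$ we have $\dim U_8=103$ instead of $100$. For $5\leq\ell<\infty$ the dimension of $U_{2\ell}$ exceeds its generic value by one. The last assertion holds because $c_\ell\neq0$ in $U$.
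\end{proof}

\begin{note}
Let $q^4\neq1$ and $p=q^{-2}$. The recursions of Baseilhac and Kolb \cite[Section~3]{BK} define lifts of the root vectors in $\mathcal O_q$. By Corollary \ref{cor:BK}, these give a PBW basis if and only if $q$ is not a root of unity. So the hypothesis on $q$ in \cite[Theorem~1.1]{Zhu} is necessary. We also mention that Theorem \ref{thm:basis}, together with the factorization in \cite[Proposition~5.5]{Ter}, gives a basis for the algebra $\square_q$ of \cite{Ter} whenever that algebra is defined.
\end{note}

\section{Some central elements}

In this section we assume $5\leq\ell<\infty$. We showed that $c_n$ is central modulo the earlier $c_m$. We now replace the $c_n$ by elements that are central in $U$ itself. Define
\[
\tau=({\rm id}\otimes\pi)\Delta:U\to U\otimes D,\qquad\quad N=\{u\in U\mid\tau(u)=u\otimes1\}.
\]
The map $\tau$ is an algebra homomorphism, so $N$ is a bigraded subalgebra of $U$. Let $V\subseteq U$ be the span of the ordered monomials. The next lemma is a version of a theorem of Milnor and Moore \cite[Section~4]{MM}.

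\begin{lemma}\label{lem:MM}
Multiplication gives a bijection $N\otimes V\to U$.
\end{lemma}
\begin{proof}
Suppose that $\sum_iz_iv_i=0$, with nonzero $z_i\in N$ and distinct ordered monomials $v_i$. Let $m$ be the largest degree of a $v_i$. Apply $\tau$ and keep the terms whose second factor has degree $m$. We get $\sum z_i\otimes\pi(v_i)=0$, summed over the $v_i$ of degree $m$. This contradicts Proposition \ref{prop:D}. So the map is injective.

By dimension, it remains to find a degree-preserving injection $U\to N\otimes D$. Let $\nu:U\to N$ be a degree-preserving projection, and let $M$ be the kernel of $(\nu\otimes{\rm id})\tau$. By coassociativity $\tau(M)\subseteq M\otimes D$. If $u\in M$ is nonzero and homogeneous of least degree, it follows that $\tau(u)=u\otimes1$. Then $u\in N$ and $(\nu\otimes{\rm id})\tau(u)=u\otimes1\neq0$, a contradiction. So $M=0$.
\end{proof}

\begin{theorem}\label{thm:central}
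Let $5\leq\ell<\infty$. Assume that $\beta\neq\pm2$ or that $\TD=U$; every $q$-Onsager algebra satisfies one of these two conditions. Then $\TD$ has algebraically independent central elements $Z_n\in\TD_{2n}$ $(n=\ell,2\ell,3\ell,\ldots)$ such that $\TD$ is a free module over $\F[Z_\ell,Z_{2\ell},\ldots]$, with the ordered monomials as a basis.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:MM} and Theorem \ref{thm:basis}, in each bidegree the dimension of $N$ is the number of $c$-monomials. In particular $N$ is supported on the bidegrees $(m,m)$. Let $z\in N$ and $g\in\{x,y\}$. Then $z\otimes1$ commutes with $1\otimes g$, so $[g,z]\in N$. By coassociativity $\tau\partial_g=(\partial_g\otimes{\rm id})\tau$, so $\partial_g(z)\in N$. Since $N$ is zero in odd degrees, $[g,z]=0$ and $\partial_g(z)=0$. Also $\partial'_g(z)=0$, because $\tau(z)=z\otimes1$ and $\pi$ is injective in degree one.

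Let $N^+$ be the part of $N$ of positive degree. For $z\in N^+$, the component of $\tau(z)$ in $1\otimes D$ is $1\otimes\pi(z)$, so $\pi(z)=0$. By Lemma \ref{lem:MM} we get $\ker\pi=N^+V$. For $n$ divisible by $\ell$, write $c_n=z_n+\sum_iw_iv_i$, where $z_n\in N$ has degree $2n$, each $v_i\in V$, and each $w_i\in N^+$ has degree less than $2n$. The $w_i$ vanish in $U^{(n)}$ by Proposition \ref{prop:D}. So $z_n=c_n$ in $U^{(n)}$, and the spanning argument of Section 9 works with $z_n$ in place of $c_n$. By counting, the products of a monomial in the $z_n$ and an ordered monomial form a basis for $U$. This proves the theorem for $\TD=U$.

Now let $\beta\neq\pm2$, and use the shifted generators and the module from the proof of Proposition \ref{prop:generic}. Define $Z_n\in\TD_{2n}$ by $Z_n\cdot1=z_n$. By Lemma \ref{lem:LR} and the first paragraph,
\[
Z_nA\cdot1=Z_n\cdot R_x(1)=R_x(z_n)=z_nx=xz_n=L_x(z_n)=AZ_n\cdot1 .
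\]
So $Z_n$ commutes with $A$, and similarly with $B$. The class of $Z_n$ in $\TD_{2n}/\TD_{2n-1}$ is $\psi(z_n)$. Hence the above basis for $U$ lifts to the required basis for $\TD$.
\end{proof}

\section{A basis over the ground field}

We now drop the assumption that $p\in\F$. The bases for $\ell=3,4$ do not involve $p$. So let $\ell\geq5$ and $p\notin\F$. We work over $\F(p)$ and produce a basis that has coefficients in $\F$.

In this section we order words as in a dictionary, with $x<y$. Define
\[
\mathsf a_i=x(xy)^i,\qquad \mathsf h_k=x(xy)^{k-1}y,\qquad \mathsf b_j=(xy)^jy .
\]
By induction, these are the earliest words that occur in $a_i,h_k,b_j$ respectively. They are Lyndon words, and
\[
\mathsf a_0<\mathsf a_1<\mathsf a_2<\cdots<\mathsf h_3<\mathsf h_2<\mathsf h_1<\cdots<\mathsf b_2<\mathsf b_1<\mathsf b_0 .
\]
Call this list $\mathcal L$, and let $W$ be the set of nonincreasing products of words in $\mathcal L$. We use three facts from \cite[Chapter~5]{Lot}. Every word is uniquely a nonincreasing product of Lyndon words. Every Lyndon word of length at least two is a product $uv$ of Lyndon words $u<v$. For Lyndon words $u<v$ we have $uv<vu$.

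\begin{lemma}\label{lem:W}
The set $W$ is a basis for $D$.
\end{lemma}
\begin{proof}
Let $u<v$ be in $\mathcal L$. The products $\mathsf a_i\mathsf h_1$, $\mathsf h_1\mathsf b_j$, $\mathsf a_i\mathsf b_j$ belong to $\mathcal L$. The remaining possibilities for $uv$ are
\[
\mathsf h_k\mathsf h_m\ (k>m),\quad \mathsf a_i\mathsf h_k\ (k\geq2),\quad \mathsf h_k\mathsf b_j\ (k\geq2),\quad \mathsf a_i\mathsf a_j\ (i<j),\quad \mathsf b_j\mathsf b_i\ (i<j).
\]
These are the earliest words in instances of (R2), (R3), (R3$'$), (\ref{eq:aa}), and the image of (\ref{eq:aa}) under $\dagger$, respectively. By induction on length, every Lyndon word outside $\mathcal L$ contains one of them. So every word outside $W$ contains one of them, and is equal in $D$ to a combination of later words of the same length. Hence $W$ spans $D$. In each degree it has as many elements as there are ordered monomials, so it is a basis.
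\end{proof}

\begin{proposition}
Write $c_n=c'_n+p\,c''_n$, where $c'_n,c''_n$ have coefficients in $\F$. In Theorem \ref{thm:basis}{\rm (iii)}, replace each $c_n$ by $c'_n$ and replace the ordered monomials by $W$. The result is a basis for $U$ over $\F$. Replacing $x,y$ by $A,B$ gives a basis for $\TD$ over $\F$.
\end{proposition}
\begin{proof}
Write a bar for the conjugation $p\mapsto p^{-1}$, and $u^{\rm rev}$ for the result of reversing every word in $u$. Definition \ref{def:root} gives $h_1^{\rm rev}=-p\,\overline h_1$, then $b_j^{\rm rev}=p^j\,\overline b_j$, then $h_k^{\rm rev}=-p^k\,\overline h_k$. So $c_n^{\rm rev}=-p^n\,\overline c_n$. The antipode of $T$ with respect to $\Delta$ sends
\[
g_1g_2\cdots g_m\;\mapsto\;(-1)^m\,p^{\sum_{i<j}\ve(g_i)\ve(g_j)}\,g_m\cdots g_2g_1\qquad(g_i\in\{x,y\}).
\]
In particular it sends $c_n\mapsto p^{-n}c_n^{\rm rev}=-\overline c_n$. It induces the antipode of $U^{(n)}$, which sends the primitive element $c_n$ to $-c_n$. So $\overline c_n=c_n$ in $U^{(n)}$. Since $p\neq p^{-1}$, this means that $c''_n=0$ and $c'_n=c_n$ in $U^{(n)}$. By Lemma \ref{lem:W} and the spanning argument of Section 9, the proposed elements span $U$ over $\F(p)$. By counting they form a basis. They have coefficients in $\F$, so they form a basis over $\F$. The assertion about $\TD$ follows as in Corollary \ref{cor:basisT}.
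\end{proof}

\section{Directions for future research}

The following questions are not settled here.

\begin{problem}
Does Theorem \ref{thm:central} hold for all tridiagonal algebras with $\beta=\pm2$ and $5\leq\ell<\infty$? This case arises only in positive characteristic.
\end{problem}

\begin{problem}
For $\ell<\infty$, determine the full center of $\TD$, and compute the commutators $[h_k,h_m]$ in $U$ in terms of the elements $z_n$.
\end{problem}

\begin{problem}
For the other affine Cartan matrices, find the Hilbert series of the algebra defined by the $q$-Serre relations at a root of unity.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK}
P.~Baseilhac, S.~Kolb.
Braid group action and root vectors for the $q$-Onsager algebra.
{\em Transform. Groups} 25 (2020) 363--389; {\tt arXiv:1706.08747}.

\bibitem{Beck}
J.~Beck.
Braid group action and quantum affine algebras.
{\em Commun. Math. Phys.} 165 (1994) 555--568.

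\bibitem{BeckKac}
J.~Beck, V.~G.~Kac.
Finite-dimensional representations of quantum affine algebras at roots of unity.
{\em J. Amer. Math. Soc.} 9 (1996) 391--423.

\bibitem{Berg}
G.~M.~Bergman.
The diamond lemma for ring theory.
{\em Adv. Math.} 29 (1978) 178--218.

\bibitem{Car}
A.~Caranti.
Presenting the graded Lie algebra associated to the Nottingham group.
{\em J. Algebra} 198 (1997) 266--289.

\bibitem{Dam}
I.~Damiani.
A basis of type Poincar\'e--Birkhoff--Witt for the quantum algebra of $\widehat{\mathfrak{sl}}(2)$.
{\em J. Algebra} 161 (1993) 291--310.

\bibitem{EF}
T.~J.~Evans, A.~Fialowski.
Central extensions of restricted affine nilpotent Lie algebras $n_+(A_1^{(1)})(p)$.
{\em J. Lie Theory} 33 (2023) 195--215.

\bibitem{TD00}
T.~Ito, K.~Tanabe, P.~Terwilliger.
Some algebra related to $P$- and $Q$-polynomial association schemes.
In: {\em Codes and Association Schemes}, Amer. Math. Soc., Providence RI, 2001, pp.~167--192.

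\bibitem{shape}
T.~Ito, P.~Terwilliger.
The shape of a tridiagonal pair.
{\em J. Pure Appl. Algebra} 188 (2004) 145--160; {\tt arXiv:math/0304244}.

\bibitem{ITaug}
T.~Ito, P.~Terwilliger.
The augmented tridiagonal algebra.
{\em Kyushu J. Math.} 64 (2010) 81--144.

\bibitem{KL}
C.~Kassel, J.-L.~Loday.
Extensions centrales d'alg\`ebres de Lie.
{\em Ann. Inst. Fourier} 32 (1982) 119--142.

\bibitem{Kolb}
S.~Kolb.
Quantum symmetric Kac--Moody pairs.
{\em Adv. Math.} 267 (2014) 395--469.

\bibitem{KY}
S.~Kolb, M.~Yakimov.
Symmetric pairs for Nichols algebras of diagonal type via star products.
{\em Adv. Math.} 365 (2020) 107042; {\tt arXiv:1901.00490}.

\bibitem{Lot}
M.~Lothaire.
{\em Combinatorics on Words}.
Addison-Wesley, Reading MA, 1983.

\bibitem{Lus}
G.~Lusztig.
{\em Introduction to Quantum Groups}.
Birkh\"auser, Boston, 1993.

\bibitem{MM}
J.~W.~Milnor, J.~C.~Moore.
On the structure of Hopf algebras.
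{\em Ann. of Math.} 81 (1965) 211--264.

\bibitem{TwoRel}
P.~Terwilliger.
Two relations that generalize the $q$-Serre relations and the Dolan--Grady relations.
In: {\em Physics and Combinatorics 1999 (Nagoya)}, World Sci. Publ., 2001, pp.~377--398.

\bibitem{Ter}
P.~Terwilliger.
The $q$-Onsager algebra and the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$.
{\em Linear Algebra Appl.} 521 (2017) 19--56; {\tt arXiv:1506.08666}.

\bibitem{Zhu}
H.~Zhu.
PBW bases and centralisers for the $q$-Onsager algebra.
Preprint, 2026; {\tt arXiv:2607.10097}.

\end{thebibliography}
\end{document}
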